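\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\tr}{\overline{tr}}
\DeclareMathOperator{\house}{house}

\title{The Schur--Siegel--Smyth trace problem for cyclotomic integers}
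\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The trace problem, which originates in a 1918 paper of Schur, asks whether for each $\rho<2$ there are only finitely many totally positive algebraic integers whose conjugates have mean (the \emph{absolute trace}) at most $\rho$. Smith showed that the general answer is no. We show that the answer is yes for cyclotomic integers, and more generally inside the maximal cyclotomic extension of any number field; Cassels had settled the case of numbers $|\beta|^2$ with $\beta$ a cyclotomic integer. For each $\rho<3$, we also show that all but finitely many totally positive cyclotomic integers of absolute trace at most $\rho$ have the form $|1+\zeta+\zeta'|^2$ for roots of unity $\zeta,\zeta'$. The main step strengthens the qualitative form of Loxton's theorem: a cyclotomic integer whose conjugates are bounded on average is a sum of boundedly many roots of unity.
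\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setup}

An algebraic integer is \emph{totally positive} if all of its conjugates are positive real numbers. A natural way to measure the size of such a number $\alpha$ is by its \emph{absolute trace} $\tr(\alpha)$, the mean of its conjugates. Their product is a positive integer, so $\tr(\alpha)\geq 1$. In the other direction, for $\zeta_N:=e^{2\pi i/N}$ we have
\begin{equation}\label{eq:cosine}
\tr(2+\zeta_N+\zeta_N^{-1})=2+\frac{2\mu(N)}{\varphi(N)},
\end{equation}
so the absolute traces accumulate at $2$. This led to the following question, studied by Schur \cite{schur}, Siegel \cite{siegel} and Smyth \cite{smyth} and named after them by Borwein \cite{borwein}.

\begin{problem}\label{prob:trace}
Given $\rho<2$, are there only finitely many totally positive algebraic integers $\alpha$ with $\tr(\alpha)\leq\rho$?
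\end{problem}

The answer is affirmative for $\rho<1.80203$ by work of Orloski, Sardari and Smith \cite{oss}; see \cite{giraudin} for a recent improvement. Against the prevailing expectation, Smith \cite{smith} proved that it is negative for $\rho=1.89831$.

The numbers in \eqref{eq:cosine} are \emph{cyclotomic integers}, that is, sums of roots of unity. The purpose of this paper is to resolve Problem~\ref{prob:trace} in that class. We find that there the value $2$ is correct, and that the numbers in \eqref{eq:cosine} account for almost everything well beyond it.

\subsection{The trace problem in cyclotomic fields}

For a number field $k\subset\CC$, let $k^{\cyc}$ be the field obtained by adjoining all roots of unity to $k$. By the Kronecker--Weber theorem, $\QQ^{\cyc}$ contains every abelian number field.

\begin{theorem}\label{T:main}
Fix a number field $k$ and a real number $\rho<\tfrac52$. All but finitely many totally positive algebraic integers $\alpha\in k^{\cyc}$ with $\tr(\alpha)\leq\rho$ have the form $2+\zeta+\zeta^{-1}$ for a root of unity $\zeta$. In particular, if $\rho<2$, then there are only finitely many such $\alpha$ altogether.
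\end{theorem}

For $k=\QQ$ we continue the classification past $\tfrac52$.

\begin{theorem}\label{T:three}
Fix $\rho<3$. All but finitely many totally positive cyclotomic integers $\alpha$ with $\tr(\alpha)\leq\rho$ have the form $|1+\zeta+\zeta'|^2$ for roots of unity $\zeta,\zeta'$. Moreover, the limit points below $3$ of the set of absolute traces of totally positive cyclotomic integers are exactly the numbers
\[
3-\frac{2}{\varphi(N)}\qquad(N\geq3,\ \mu(N)=-1),
\]
namely $2,\tfrac52,\tfrac83,\tfrac{11}4,\tfrac{14}5,\dots$.
\end{theorem}

It follows that the constant $\tfrac52$ in Theorem~\ref{T:main} cannot be increased. We do not determine the finite exceptional sets in either theorem.

\subsection{Additional measures of size}

For an algebraic number $\alpha$, we consider the following quantities, in which $\alpha'$ runs over the conjugates of $\alpha$.
\begin{itemize}
\item The \emph{house} $\house(\alpha)$ is the largest value of $|\alpha'|$.
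\item The \emph{Cassels height} $\calM(\alpha)$ is the mean of $|\alpha'|^2$.
\item The \emph{mean modulus} $\calL(\alpha)$ is the mean of $|\alpha'|$. It equals $\tr(\alpha)$ when $\alpha$ is totally positive.
\end{itemize}
When $\alpha$ is a cyclotomic integer, let $\N(\alpha)$ be the least number of roots of unity with sum $\alpha$. Then
\begin{equation}\label{eq:chain}
\calL(\alpha)\leq\calM(\alpha)^{1/2}\leq\house(\alpha)\leq\N(\alpha).
\end{equation}
Loxton \cite{loxton} bounded $\N(\alpha)$ in terms of $\calM(\alpha)$, and Dvornicich and Zannier \cite[Theorem~L]{dz} extended the resulting statement about the house to $k^{\cyc}$. For the trace problem we need to start from the smallest quantity in \eqref{eq:chain}.

\begin{theorem}\label{T:loxton}
For every $T\geq1$ there is a constant $B(T)$ such that each cyclotomic integer $\alpha$ with $\calL(\alpha)\leq T$ satisfies $\N(\alpha)\leq B(T)$.
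\end{theorem}

In particular, a bound on the absolute trace of a totally positive cyclotomic integer bounds every one of its conjugates, uniformly in the degree. No lower moment has this property: for $p$ an odd prime, the unit $(1+\zeta_p)^{-1}$ has house asymptotic to $p/\pi$, while the mean of $|\alpha'|^q$ over its conjugates stays bounded for each fixed $0<q<1$.

Here is a second application. Calegari and Guo \cite{cg} showed that the Salem numbers $\tau$ with $\tau+\tau^{-1}\in\QQ^{\cyc}$ form a discrete set. We find that they grow faster than any multiple of their degree.

\begin{cor}\label{cor:salem}
Fix a number field $k$ and $T>0$. There are only finitely many Salem numbers $\tau$ with $\tau+\tau^{-1}\in k^{\cyc}$ and $\tau\leq T[\QQ(\tau):\QQ]$.
\end{cor}

\subsection{Prior partial results}

Two earlier results on small traces enter our proofs. The first is \cite[Theorem~III]{siegel}.

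\begin{theorem}[Siegel]\label{T:siegel}
Every totally positive algebraic integer $\alpha\neq1$ satisfies $\tr(\alpha)\geq\tfrac32$.
\end{theorem}

The second is \cite[Lemma~3]{cassels}. Note that for a cyclotomic integer $\beta\neq0$, the number $|\beta|^2$ is totally positive and $\tr(|\beta|^2)=\calM(\beta)$.

\begin{theorem}[Cassels]\label{T:cassels}
A cyclotomic integer $\beta$ with $\calM(\beta)<2$ is a sum of at most two roots of unity.
\end{theorem}

Together with \eqref{eq:cosine}, this answers Problem~\ref{prob:trace} for numbers of the form $|\beta|^2$. Much more is known about those numbers. Calegari, Morrison and Snyder \cite{cms} found all $\beta$ with $\calM(\beta)<\tfrac94$, and Calegari and Guo \cite{cg} found all totally real $\beta$ with $\calM(\beta)<\tfrac{14}5$. The set of values of $\calM$ is closed by a theorem of Stan and Zaharescu \cite{sz}, and its derived sets were computed by McKee, Oh and Smyth \cite{mos}. In a different direction, Meng and Yu \cite{meng-yu} recently gave a lower bound for the traces of totally positive units in real cyclotomic fields of prime conductor.

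A totally positive cyclotomic integer need not have the form $|\beta|^2$. For example, $3+\zeta_{13}+\zeta_{13}^5+\zeta_{13}^8+\zeta_{13}^{12}$ is totally positive of absolute trace $\tfrac83$, but its house $4.377\ldots$ is absent from the Robinson--Wurtz list \cite[Theorem~1.2]{rw} of the values of $\house(\beta)^2$ up to $5$. So exceptions do occur in Theorem~\ref{T:three}.

\subsection{Overview of the proof}

Most of the work goes into Theorem~\ref{T:loxton}. As in \cite{cassels,loxton}, we take $\alpha\in\ZZ[\zeta_N]$ and remove one prime $p$ at a time from the level $N$, by expanding $\alpha$ over $\ZZ[\zeta_{N/p}]$. Cassels limits the number of terms in such an expansion by combining a Parseval identity for $\calM$ with the fact that a nonzero algebraic integer has norm at least $1$ in absolute value. We keep the second ingredient, but $\calL$ satisfies no Parseval identity. The replacement has three steps.
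\begin{itemize}
\item \textbf{Step 1: a single prime.} The coefficients of the expansion form a periodic function whose conjugates have bounded Wiener norm on average. We show that at least half of the minors of a suitable bounded size in the associated Hankel matrix vanish. A dichotomy for functions on $\ZZ/p\ZZ$ (\S\ref{sec:combinatorial}) then yields a representation of a cyclic group whose dimension is too small for it to be nontrivial. This bounds the number of terms (\S\ref{sec:single}).
\item \textbf{Step 2: higher prime powers.} A convexity argument reduces the problem to squarefree level (\S\ref{sec:powers}).
\item \textbf{Step 3: squarefree level.} The McGehee--Pigno--Smith inequality prevents the bounds of Step 1 from multiplying as the large primes are removed (\S\ref{sec:squarefree}).
\end{itemize}
In \S\ref{sec:families}, we deduce that an infinite sequence of bounded absolute trace has a subsequence consisting of values of one Laurent polynomial at roots of unity. In \S\ref{sec:small}, we identify the polynomials that can occur by examining their extreme terms.

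\subsection{Future directions}

Our proofs use compactness in several places, so as written they give no explicit value of $B(T)$. It would be interesting to know the true rate of growth of $B(T)$, and to list the exceptions in Theorem~\ref{T:main} for $k=\QQ$ and $\rho=2$.

\section{The calculus of mean moduli}

\subsection{Averages over embeddings}

We write $\EE_\sigma$ for the average over all embeddings $\sigma$ into $\CC$ of a number field containing the quantities involved. The choice of field does not matter. Thus $\tr(\alpha)=\EE_\sigma\,\sigma\alpha$ is additive and $\calL(\alpha)=\EE_\sigma|\sigma\alpha|$ is subadditive.

\begin{lemma}\label{L:amgm}
Let $a$ be a nonzero algebraic integer, let $w_\sigma$ be positive reals indexed by the embeddings, and let $s,t>0$. Then
\[
\EE_\sigma\frac{|\sigma a|^s}{w_\sigma^t}\geq(\EE_\sigma w_\sigma)^{-t}.
\]
In particular, $\calL(a)\geq1$.
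\end{lemma}
\begin{proof}
The left side is at least the corresponding geometric mean. The geometric mean of the $|\sigma a|$ is at least $1$, and that of the $w_\sigma$ is at most $\EE_\sigma w_\sigma$.
\end{proof}

For a number field $K$, let $\Pi_K(\alpha)\in K$ be the mean of the conjugates of $\alpha$ over $K$. For an embedding $\sigma$ of $K$, the number $\sigma\Pi_K(\alpha)$ is the mean of $\tau\alpha$ over the embeddings $\tau$ extending $\sigma$. Hence $\calL(\Pi_K(\alpha))\leq\calL(\alpha)$.

\begin{lemma}\label{L:mean}
Let $K$ be a number field and let $\xi_n$ be roots of unity whose orders tend to infinity. Then $\house(\Pi_K(\xi_n))\to0$.
\end{lemma}
\begin{proof}
Put $K_0:=K\cap\QQ^{\cyc}$ and choose a field $F=\QQ(\zeta_M)$ containing $K_0$. Then $\Pi_K(\xi_n)=\Pi_{K_0}(\xi_n)$ is a mean of conjugates of $\Pi_F(\xi_n)$. Factoring $\xi_n$ into roots of unity of prime power order shows that its trace from $F(\xi_n)$ to $F$ is zero or a root of unity. So $\house(\Pi_F(\xi_n))\leq[F(\xi_n):F]^{-1}$, which tends to $0$.
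\end{proof}

\subsection{The Wiener norm}

Write $e(\theta):=e^{2\pi i\theta}$. A periodic function $f\colon\ZZ\to\CC$ has a unique finite expansion $f(x)=\sum_{\theta\in\RR/\ZZ}\hat f(\theta)e(\theta x)$, and its \emph{Wiener norm} is $\|f\|_A:=\sum_\theta|\hat f(\theta)|$. This norm is submultiplicative, is at least $\max|f|$, and is unchanged by translation and by complex conjugation. For functions on $\ZZ/p\ZZ$ it is unchanged by every invertible affine substitution.

\subsection{Decomposition at a prime}

The following construction is due to Cassels \cite{cassels}; the name is from \cite{exceptional}.

\begin{definition}\label{def:decomposition}
Let $p$ be a prime and $M$ a positive integer. Put $\zeta:=\zeta_{pM}$ if $p\mid M$ and $\zeta:=\zeta_p$ otherwise. A \emph{$p$-decomposition} of $\alpha\in\ZZ[\zeta_{pM}]$ is an expression
\[
\alpha=\sum_{i=0}^{p-1}\eta_i\zeta^i\qquad(\eta_i\in\ZZ[\zeta_M]).
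\]
\end{definition}

If $p\mid M$, the minimal polynomial of $\zeta$ over $\QQ(\zeta_M)$ is $X^p-\zeta_M$, and the $\eta_i$ are determined by $\alpha$. Otherwise it is $1+X+\dots+X^{p-1}$, and we are free to add one constant to all of the $\eta_i$.

\section{Combinatorial constraints}\label{sec:combinatorial}

In this section we show that a function on $\ZZ/p\ZZ$ of bounded Wiener norm, whose nonzero values are bounded away from zero, has either bounded or almost full support. Related lower bounds for Wiener norms are due to Green--Konyagin \cite{gk}, Konyagin--Shkredov \cite{ks} and Gabdullin \cite{gabdullin}. We borrow the use of additive energy from \cite{ks} and the idea of an intermediate value argument from \cite{gk}.

\subsection{Progressions in sets of large energy}

\begin{lemma}\label{L:progression}
For $\kappa>0$ and $L\geq1$ there is a constant $s_0$ with the following property. If $p$ is prime, $S\subseteq\ZZ/p\ZZ$ has $|S|\geq s_0$, and the equation $a+b=c+d$ has at least $\kappa|S|^3$ solutions in $S$, then $S$ contains an arithmetic progression with $L$ distinct terms.
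\end{lemma}
\begin{proof}
All implied constants depend only on $\kappa$. By the Balog--Szemer\'edi theorem \cite{bs} (see \cite[\S2.5]{tao-vu}), some $S'\subseteq S$ satisfies $|S'|\gg|S|$ and $|S'+S'|\ll|S'|$. By the Green--Ruzsa form of Freiman's theorem \cite{gr}, $S'$ lies in a coset progression of dimension $O(1)$ and size $O(|S'|)$. In $\ZZ/p\ZZ$, this is a direct sum of $O(1)$ arithmetic progressions. The longest of them has length tending to infinity with $|S|$, and $S'$ has density $\gg1$ in one of its translates. Now apply Szemer\'edi's theorem \cite{szemeredi}.
\end{proof}

\subsection{Functions with a gap at zero}

\begin{prop}\label{P:gap}
For $\delta,\epsilon>0$ there is a constant $C$ with the following property. Let $p$ be prime and let $f\colon\ZZ/p\ZZ\to\CC$ have support $S$. If $\|f\|_A\leq1$ and $|f|\geq\delta$ on $S$, then $|S|\leq C$ or $|S|\geq(1-\epsilon)p$.
\end{prop}
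\begin{proof}
Suppose not. Then there are such functions $f_n$ on $\ZZ/p_n\ZZ$ whose supports satisfy $|S_n|\to\infty$ and $|S_n|<(1-\epsilon)p_n$.

\smallskip\noindent\emph{A long run in the support.}
Let $Q_n$ be the number of solutions of $a+b=c+d$ in $S_n$. Since $|f_n|\leq1$, Parseval's identity and H\"older's inequality give
\[
\frac{\delta^2|S_n|}{p_n}\leq\sum|\hat f_n|^2\leq\Big(\sum|\hat f_n|\Big)^{2/3}\Big(\sum|\hat f_n|^4\Big)^{1/3}\leq\frac{Q_n^{1/3}}{p_n}.
\]
By Lemma~\ref{L:progression} and an affine substitution, we may assume that $f_n$ has no zero in $[-L_n,L_n]$, where $L_n\to\infty$.

\smallskip\noindent\emph{Local limits.}
Regard $\hat f_n$ as a complex measure $\lambda_n$ on $\RR/\ZZ$. We may assume that the positive measures $|\lambda_n|$ converge weakly to a measure $\nu$. Let $\theta_1,\theta_2,\dots$ be the atoms of $\nu$; the list may be finite or empty.

Given integers $x_n$ for infinitely many $n$, we can pass to a subsequence along which $e(x_n\theta)\lambda_n$ converges weakly to a measure $\lambda$. Then $|\lambda|\leq\nu$, and
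\[
F(j):=\lim_nf_n(x_n+j)=\int e(j\theta)\,d\lambda\qquad(j\in\ZZ)
\]
takes values in the closed set $V:=\{0\}\cup\{z\colon|z|\geq\delta\}$. Call $F$ a \emph{local limit} at $(x_n)$, and put
\[
G(j):=\sum_i\lambda(\{\theta_i\})e(j\theta_i),\qquad u(F):=\inf_{j\in\ZZ}|G(j)|.
\]
By Wiener's lemma on measures without atoms, the mean of $|F-G|^2$ over $[0,J]$ tends to $0$ as $J\to\infty$. The function $G$ is uniformly almost periodic, so it returns to any neighborhood of any of its values on a set of positive lower density. Hence every value of $G$ is in the closure of $F(\ZZ)$. We draw three conclusions.
\begin{enumerate}
\item[(i)] Either $u(F)=0$ or $u(F)\geq\delta$.
\item[(ii)] If $F$ has no zeros, then $u(F)\geq\delta$.
\item[(iii)] If $u(F)\geq\delta$, then the zeros of $F$ in $[0,\infty)$ have density $0$.
\end{enumerate}

\smallskip\noindent\emph{Propagation around the cycle.}
Choose $I$ with $\sum_{i>I}\nu(\{\theta_i\})<\delta/10$. For $i\leq I$, choose disjoint arcs $J_i$ centered at $\theta_i$, of radius less than $\delta/100$, whose endpoints are not atoms of $\nu$, and such that $\sum_{i\leq I}\nu(J_i\setminus\{\theta_i\})<\delta/10$. Define
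\[
a_{n,i}(x):=\int_{J_i}e(x\theta)\,d\lambda_n,\qquad U_n(x):=\inf_{j\in\ZZ}\Big|\sum_{i\leq I}a_{n,i}(x)e(j\theta_i)\Big|.
\]
We have $\sum_i|a_{n,i}(x+1)-e(\theta_i)a_{n,i}(x)|\leq2\pi\delta/100$, and so
\begin{equation}\label{eq:slow}
|U_n(x+1)-U_n(x)|<\delta/10.
\end{equation}
Along a subsequence defining a local limit $F$, we have $a_{n,i}(x_n)\to\lambda(J_i)$. Therefore $U_n(x_n)$ converges to a number within $\delta/5$ of $u(F)$.

By (i), for large $n$ the function $U_n$ takes no value in $[2\delta/5,3\delta/5]$. By (ii) applied with $x_n=0$, for large $n$ we have $U_n(0)>3\delta/5$. Now \eqref{eq:slow} forces $U_n(x)>3\delta/5$ for all $x$. Using (i) again, every local limit satisfies $u(F)\geq\delta$.

Let $\epsilon_n>\epsilon$ be the density of the zeros of $f_n$. The partial sums $\sum_{0\leq y<x}(1_{f_n(y)=0}-\epsilon_n)$ are periodic in $x\geq0$; let $x_n$ be a point where they are minimal. Then for every $J$, the interval $[x_n,x_n+J)$ contains at least $\epsilon J$ zeros of $f_n$. Since $0$ is isolated in $V$, a local limit at $(x_n)$ has at least $\epsilon J$ zeros in $[0,J)$ for every $J$. This contradicts (iii).
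\end{proof}

\section{A single prime in the level}\label{sec:single}

In this section we carry out Step 1 by proving the following.

\begin{prop}\label{P:single}
For every $T\geq1$ there is a constant $C(T)\geq1$ such that, for all primes $p$ and all $M$, each $\alpha\in\ZZ[\zeta_{pM}]$ with $\calL(\alpha)\leq T$ has a $p$-decomposition with at most $C(T)$ nonzero terms.
\end{prop}

Until \S\ref{subsec:application}, fix a number field $K$ and a periodic function $\eta\colon\ZZ\to\calO_K$, not identically zero, such that
\[
\EE_\sigma A_\sigma\leq T,\qquad\text{where }A_\sigma:=\|\sigma\circ\eta\|_A.
\]
It is essential that our bounds do not depend on $K$.

\subsection{Random minors}

For $x,y\in\ZZ^m$, put
\[
D(x;y):=\det\big(\eta(x_a+y_b)\big)_{1\leq a,b\leq m}\in\calO_K,
\]
the empty determinant being $1$. Let $P(y)$ be the probability that $D(x;y)\neq0$ when $x_1,\dots,x_m$ are chosen independently and uniformly modulo a period of $\eta$. The next lemma is in the tradition of proofs of rationality via Hankel determinants, such as Cantor's \cite{cantor}.

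\begin{lemma}\label{L:minors}
There is an integer $m\geq1$, bounded in terms of $T$, such that $P(y)\leq\tfrac12$ for all $y\in\ZZ^m$.
\end{lemma}
\begin{proof}
Fix $\sigma$ and write $\sigma\eta(x)=A_\sigma\sum_jz_je(\theta_jx)$, with the $\theta_j$ distinct, $|z_1|\geq|z_2|\geq\cdots$ and $\sum_j|z_j|=1$. Extend the sequence $z_j$ by zeros, and put $g_m(\sigma):=|z_1\cdots z_m|^{1/m}$. The Cauchy--Binet formula gives
\[
\frac{\sigma D(x;y)}{A_\sigma^m}=\sum_{|J|=m}\Big(\prod_{j\in J}z_j\Big)\det\big(e(\theta_jx_a)\big)_{j\in J,\,a}\,\det\big(e(\theta_jy_b)\big)_{j\in J,\,b}.
\]
As functions of $x$, the first determinants are pairwise orthogonal with mean square $m!$. The second have squared modulus at most $m^m$ by Hadamard's inequality. Since $\sum_J\prod_{j\in J}|z_j|\leq1/m!$, we obtain
\[
\EE_x\frac{|\sigma D(x;y)|^2}{A_\sigma^{2m}}\leq m!\,m^m\sum_J\prod_{j\in J}|z_j|^2\leq m^m|z_1\cdots z_m|=(m\,g_m(\sigma))^m.
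\]
By Lemma~\ref{L:amgm} and then Jensen's inequality,
\[
\frac{P(y)}{T^2}\leq\EE_x\EE_\sigma\frac{|\sigma D(x;y)|^{2/m}}{A_\sigma^2}\leq m\,\EE_\sigma g_m(\sigma).
\]
Carleman's inequality states that $\sum_mg_m(\sigma)\leq e\sum_j|z_j|<3$. Choose $R$ with $\sum_{m\leq R}1/m\geq6T^2$. Then some $m\leq R$ satisfies $m\,\EE_\sigma g_m(\sigma)\leq1/(2T^2)$, and this $m$ has the required property.
\end{proof}

\subsection{An action of the translations}

\begin{lemma}\label{L:translations}
Suppose that $\eta(x+p)=\omega\eta(x)$ for all $x$, where $p$ is prime and $\omega\in K$ is a root of unity.
\begin{enumerate}
\item[(a)] If $X^p-\omega$ is irreducible over $K$, then $\eta$ vanishes outside $O_T(1)$ residue classes modulo $p$.
\item[(b)] If $\omega=1$ and $1+X+\dots+X^{p-1}$ is irreducible over $K$, then $\eta$ is constant outside $O_T(1)$ residue classes modulo $p$.
\end{enumerate}
\end{lemma}
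\begin{proof}
We may assume that $p$ is large in terms of $T$. For $g\colon\ZZ\to K$ with $g(x+p)=\omega g(x)$, let $w(g)$ be the number of residue classes modulo $p$ on which $g$ is nonzero.

Take $m$ from Lemma~\ref{L:minors}. Let $r\in\{0,\dots,m\}$ be maximal such that some $y\in\ZZ^r$ has $P(y)\geq1-r/(3m)$, and fix such a $y$. The value $r=0$ qualifies and $r=m$ does not, so $r<m$. Let $W$ be the $K$-span of the functions $g_b(x):=\eta(x+y_b)$ for $1\leq b\leq r$.

If $g$ is a nontrivial linear combination of the $g_b$, then $D(x;y)\neq0$ requires $g(x_a)\neq0$ for some $a$. Hence $\tfrac23\leq r\,w(g)/p$. So the $g_b$ form a basis of $W$, and
\begin{equation}\label{eq:distance}
w(g)\geq\frac{p}{2m}\qquad(0\neq g\in W).
\end{equation}

We claim that there is a constant $C_1=O_T(1)$ such that every translate of $\eta$ agrees with an element of $W$ outside $C_1$ residue classes. Let $t\in\ZZ$. By maximality of $r$, we have $P(y)-P(y,t)>1/(3m)$. So there is an $x^*\in\ZZ^r$ with $D(x^*;y)\neq0$ for which the function
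\[
h(x):=D(x^*,x;\,y,t)\qquad(x\in\ZZ)
\]
vanishes on more than $p/(3m)$ residue classes. Expansion along the last row shows that $h/D(x^*;y)$ differs from $\eta(\cdot+t)$ by an element of $W$. It also shows that $\|\sigma\circ h\|_A\leq(r+1)!\,A_\sigma^{r+1}$. The function
\[
f(x):=\EE_\sigma\frac{|\sigma h(x)|^2}{\big((r+1)!\,A_\sigma^{r+1}\big)^2}
\]
therefore has period $p$, satisfies $\|f\|_A\leq1$, and has the same support as $h$. By Lemma~\ref{L:amgm}, its nonzero values are at least $(m!\,T^m)^{-2}$. Proposition~\ref{P:gap} with $\epsilon=1/(3m)$ now bounds $w(h)$, proving the claim.

For $t\in\ZZ$, define a $K$-linear map $R_t\colon W\to W$ by sending each $g_b$ to an element of $W$ that agrees with $g_b(\cdot+t)$ outside $C_1$ classes. Then
\begin{equation}\label{eq:near}
w\big(R_tg-g(\cdot+t)\big)\leq mC_1\qquad(g\in W).
\end{equation}
It follows that $w(R_sR_tg-R_{s+t}g)\leq3mC_1$ and $w(R_pg-\omega g)\leq mC_1$. For $p>6m^2C_1$, \eqref{eq:distance} gives $R_sR_t=R_{s+t}$ and $R_p=\omega$. Thus $R_1$ is annihilated by $X^p-\omega$, and it acts on a space of dimension $r<p-1$.

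In case (a), irreducibility forces $W=0$, and so $w(\eta)\leq C_1$. In case (b), it forces $R_1$, and hence every $R_t$, to be the identity. Choose $g\in W$ with $w(\eta-g)\leq C_1$. By \eqref{eq:near}, there are at most $pmC_1$ pairs $(x,t)$ modulo $p$ with $g(x+t)\neq g(x)$. So for some $x$, the function $g$ takes the value $g(x)$ outside $mC_1$ classes.
\end{proof}

\subsection{Application to decompositions}\label{subsec:application}

\begin{proof}[Proof of Proposition~\ref{P:single}]
Use the notation of Definition~\ref{def:decomposition}, and put $K:=\QQ(\zeta_M)$ and $c(x):=\Pi_K(\alpha\zeta^{-x})$. For each embedding $\sigma$ of $K$, the function $\sigma\circ c$ is the mean of the functions $x\mapsto\tau\alpha\cdot(\tau\zeta)^{-x}$ over the embeddings $\tau$ extending $\sigma$. Hence $\EE_\sigma\|\sigma\circ c\|_A\leq\calL(\alpha)\leq T$.

If $p\mid M$, then $c(i)=\eta_i$ for $0\leq i<p$ and $c(x+p)=\zeta_M^{-1}c(x)$. So $c$ is either zero or subject to Lemma~\ref{L:translations}(a).

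If $p\nmid M$, then $(p-1)c(i)=p\eta_i-\sum_j\eta_j$, and so
\[
\eta_i-\eta_0=\frac{p-1}{p}\big(c(i)-c(0)\big).
\]
This function of $i$ is either zero or subject to Lemma~\ref{L:translations}(b), with $2T$ in place of $T$. Thus all but $O_T(1)$ of the $\eta_i$ share a common value, which we may subtract from all of them.
\end{proof}

\section{Higher prime powers in the level}\label{sec:powers}

We next carry out Step 2. Write $\mu_N$ for the group of $N$-th roots of unity.

\begin{prop}\label{P:powers}
Let $\alpha\in\ZZ[\zeta_N]$ satisfy $\calL(\alpha)\leq T$, and let $N_0$ be the product of the primes dividing $N$. Then $\alpha$ is a sum of $O_T(1)$ terms $a\xi$ with $\xi\in\mu_N$, $a\in\ZZ[\zeta_{N_0}]$ and $\calL(a)\leq T$.
\end{prop}
\begin{proof}
Choose a chain $N_0\mid N_1\mid\dots\mid N_s=N$ in which each ratio $p_j:=N_j/N_{j-1}$ is prime; note that $p_j\mid N_{j-1}$. The operator $\Pi_j:=\Pi_{\QQ(\zeta_{N_j})}$ fixes the elements of $\mu_{N_j}$ and sends all other elements of $\mu_N$ to $0$.

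A set of representatives $\xi$ for $\mu_N/\mu_{N_0}$ is a basis of $\ZZ[\zeta_N]$ over $\ZZ[\zeta_{N_0}]$. Write $\alpha=\sum_\xi a_\xi\xi$ in this basis. Then $a_\xi=\Pi_0(\alpha\xi^{-1})$, so $\calL(a_\xi)\leq T$. It remains to bound the size of $S:=\{\xi\colon a_\xi\neq0\}$.

The cosets of the groups $\mu_{N_j}$ that meet $S$ form a rooted tree under inclusion, and its leaves correspond to the elements of $S$. Fix $\xi\in S$ and put $\alpha_j:=\Pi_j(\alpha\xi^{-1})$. Then $\xi\alpha_j$ is the sum of the terms of $\alpha$ indexed by the coset $\xi\mu_{N_j}$. So $\alpha_j\in\ZZ[\zeta_{N_j}]$ and $\calL(\alpha_j)\leq T$. For $j\geq1$, the children of the vertex $\xi\mu_{N_j}$ correspond to the nonzero terms in the $p_j$-decomposition of $\alpha_j$. By Proposition~\ref{P:single} there are at most $C(T)$ of them, and there is just one if $\alpha_j=\alpha_{j-1}$.

The $\alpha_j$ form a martingale on the set of embeddings, and we count its jumps by the usual convexity argument. The function $\Phi(z):=(1+|z|^2)^{1/2}$ on $\CC=\RR^2$ has Hessian with eigenvalues $\Phi^{-1}$ and $\Phi^{-3}$. By Taylor's theorem,
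\[
\Phi(z')\geq\Phi(z)+\nabla\Phi(z)\cdot(z'-z)+\frac{|z'-z|^2}{2(\Phi(z)+\Phi(z'))^3}.
\]
Take $z=\sigma\alpha_{j-1}$ and $z'=\sigma\alpha_j$, and average over $\sigma$. The linear term has mean zero because $\Pi_{j-1}(\alpha_j)=\alpha_{j-1}$. All of the means $\EE_\sigma\Phi(\sigma\alpha_j)$ lie in $[1,1+T]$. So whenever $\alpha_j\neq\alpha_{j-1}$, Lemma~\ref{L:amgm} gives
\[
\EE_\sigma\Phi(\sigma\alpha_j)-\EE_\sigma\Phi(\sigma\alpha_{j-1})\geq\frac1{16(1+T)^3}.
\]
This can happen for at most $J:=16T(1+T)^3$ values of $j$. Each path from the root to a leaf thus has at most $J$ vertices with more than one child, and so $|S|\leq C(T)^J$.
\end{proof}

\section{Large and small primes in the level}\label{sec:squarefree}

In this section we carry out Step 3 and prove Theorem~\ref{T:loxton}.

\subsection{A Littlewood inequality for Galois orbits}

We use the following theorem from \cite{mps}.

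\begin{theorem}[McGehee--Pigno--Smith]\label{T:mps}
There is an absolute constant $\kappa$ such that for all integers $n_1<\dots<n_s$ and all $z_1,\dots,z_s\in\CC$,
\[
\sum_{j=1}^s\frac{|z_j|}{j}\leq\kappa\int_0^1\Big|\sum_{j=1}^sz_je(n_j\theta)\Big|\,d\theta.
\]
\end{theorem}

Let $\TT$ be the unit circle. For $x\in\TT^s$ and $u\in\ZZ^s$, write $x^u:=x_1^{u_1}\cdots x_s^{u_s}$.

\begin{lemma}\label{L:littlewood}
For every $b$ there is an integer $p_0$ with the following property. Any $s\leq b$ distinct roots of unity whose orders have no prime factor at most $p_0$ can be listed as $\xi_1,\dots,\xi_s$ in such a way that, for all $z\in\CC^s$,
\[
\sum_j\frac{|z_j|}{j}\leq2\kappa\,\EE_\sigma\Big|\sum_jz_j\,\sigma\xi_j\Big|,\qquad\max_j|z_j|\leq2\,\EE_\sigma\Big|\sum_jz_j\,\sigma\xi_j\Big|.
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $\xi^{(n)}\in\TT^s$, with $s$ fixed, for values of $p_0$ tending to infinity. By a diagonal argument, we may assume that for each $u\in\ZZ^s$ the number $(\xi^{(n)})^u$ is either eventually equal to $1$ or eventually different from $1$. In the second case its order tends to infinity. Hence the vectors $u$ of the first kind form a subgroup $\Lambda$ with $\ZZ^s/\Lambda$ torsion-free. By Lemma~\ref{L:mean} and Weyl's criterion, the Galois orbits of the $\xi^{(n)}$ become equidistributed in the connected torus $H\subseteq\TT^s$ annihilated by $\Lambda$.

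The coordinates $x_j$ are distinct characters of $H$. So there is a homomorphism $\RR/\ZZ\to H$ along which they pull back to distinct characters $e(n_j\theta)$. Relabel so that the $n_j$ increase. Applying Theorem~\ref{T:mps} on each translate of this circle and integrating over $H$, we get
\[
\sum_j\frac{|z_j|}{j}\leq\kappa\|z\|,\qquad\text{where }\|z\|:=\int_H\Big|\sum_jz_jx_j\Big|\,dx.
\]
By orthogonality we also have $\max_j|z_j|\leq\|z\|$. The functions $z\mapsto\EE_\sigma|\sum_jz_j\sigma\xi_j^{(n)}|$ are homogeneous and equicontinuous, and they converge pointwise to the norm $\|z\|$. So for large $n$ they are at least $\tfrac12\|z\|$ for all $z$. Then $\xi^{(n)}$ is not a counterexample.
\end{proof}

\subsection{Putting the steps together}

\begin{proof}[Proof of Theorem~\ref{T:loxton}]
By Proposition~\ref{P:powers}, we may assume that $0\neq\alpha\in\ZZ[\zeta_N]$ with $N$ squarefree. Put $B_0:=\exp(2\kappa T)$ and $b:=B_0\,C(2T)$, and take $p_0$ from Lemma~\ref{L:littlewood}. Let $p_1,\dots,p_t$ be the prime factors of $N$ exceeding $p_0$, and put $Q_i:=p_1\cdots p_i$. We show by induction on $i$ that
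\begin{equation}\label{eq:induction}
\alpha=\sum_{j=1}^sa_j\xi_j,\qquad s\leq B_0,\quad0\neq a_j\in\ZZ[\zeta_{N/Q_i}],\quad\calL(a_j)\leq2T,
\end{equation}
for some distinct $\xi_j\in\mu_{Q_i}$. For $i=0$, take $s=1$ and $a_1=\alpha$.

Given \eqref{eq:induction} for $i-1$, apply Proposition~\ref{P:single} at the prime $p_i$ to each coefficient. This gives a new expression $\alpha=\sum_{j=1}^sa_j\xi_j$ with $s\leq b$, with distinct $\xi_j\in\mu_{Q_i}$, and with nonzero $a_j\in\ZZ[\zeta_{N/Q_i}]$. Order the terms as in Lemma~\ref{L:littlewood}. An embedding of $\QQ(\zeta_N)$ is an arbitrary pair consisting of an embedding $\sigma$ of $\QQ(\zeta_{Q_i})$ and an embedding $\tau$ of $\QQ(\zeta_{N/Q_i})$. Taking $z_j=\tau a_j$ in the lemma and averaging over $\tau$, we find that
\[
\sum_{j=1}^s\frac{\calL(a_j)}{j}\leq2\kappa T,\qquad\calL(a_j)\leq2T.
\]
Since $\calL(a_j)\geq1$, the first inequality gives $\log s\leq2\kappa T$. This completes the induction.

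For $i=t$, the $a_j$ are integers of the fixed field $\QQ(\zeta_{p_0!})$ of mean modulus at most $2T$. There are only finitely many such integers, so $\N(a_j)=O_T(1)$. Hence $\N(\alpha)=O_T(1)$.
\end{proof}

We pass to $k^{\cyc}$ by taking traces, as is done for the house in \cite{dz}.

\begin{cor}\label{cor:general}
For each number field $k$ there is a finite set $\mathcal E\subset k^{\cyc}$ such that, for every $T\geq1$, each algebraic integer $\alpha\in k^{\cyc}$ with $\calL(\alpha)\leq T$ is a sum of $O_{k,T}(1)$ terms $b\xi$ with $b\in\mathcal E$ and $\xi$ a root of unity. In particular, $\house(\alpha)=O_{k,T}(1)$.
\end{cor}
\begin{proof}
Choose a basis $\omega_1,\dots,\omega_n$ of $k^{\cyc}$ over $\QQ^{\cyc}$ consisting of algebraic integers, and let $\mathcal E=\{\omega_1^*,\dots,\omega_n^*\}$ be the dual basis for the trace form. Then $\alpha=\sum_j\beta_j\omega_j^*$, where $\beta_j$ is the trace of $\omega_j\alpha$ to $\QQ^{\cyc}$. Each $\beta_j$ is a cyclotomic integer and a sum of $n$ conjugates of $\omega_j\alpha$. So $\calL(\beta_j)\leq nT\house(\omega_j)$, and Theorem~\ref{T:loxton} applies.
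\end{proof}

\section{Parametric families}\label{sec:families}

Once the house is bounded, the passage to parametric families follows known lines; compare \cite{dz}, \cite[\S2]{mos}, and the general form of the classification by house given by Bajpai, Das, Kedlaya and Mello \cite{bdkm}. We prove the version that we need, including the integrality of the coefficients.

\begin{prop}\label{P:family}
Let $\alpha_n\in k^{\cyc}$ be pairwise distinct algebraic integers with $\calL(\alpha_n)$ bounded. After passing to a subsequence, there exist a number field $K\subset k^{\cyc}$, a nonconstant Laurent polynomial $f=\sum_uc_ux^u$ in $d$ variables with coefficients in $\calO_K$, and torsion points $\xi_n\in\TT^d$, such that the following hold.
\begin{enumerate}
\item[(a)] We have $\alpha_n=f(\xi_n)$ for all $n$.
\item[(b)] For each embedding $\sigma$ of $K$, the points $\tau\xi_n$, where $\tau$ runs over the embeddings of $K(\xi_n)$ extending $\sigma$, become equidistributed in $\TT^d$ as $n\to\infty$.
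\end{enumerate}
\end{prop}
\begin{proof}
By Corollary~\ref{cor:general}, some subsequence has the form $f(\xi_n)$ for one Laurent polynomial $f$ over $k^{\cyc}$ and torsion points $\xi_n\in\TT^d$. Choose the subsequence and the representation so that $d$ is minimal. As the $\alpha_n$ are distinct, $f$ is nonconstant.

For each nonzero $u\in\ZZ^d$, the order of $\xi_n^u$ tends to infinity. Otherwise $\xi_n^u$ would be constant along a subsequence for some primitive $u$. After a monomial change of coordinates, this would be one of the coordinates of $\xi_n$, and substituting its value would reduce $d$. Let $K$ be the field generated by the coefficients of $f$. Then (b) follows from Lemma~\ref{L:mean} and Weyl's criterion.

It remains to see that the coefficients are integral. Choose a positive integer $\Delta$ such that $\Delta\mathcal E$ consists of algebraic integers. Fix $m\geq1$ and $u\in\ZZ^d$. The algebraic integers $\gamma_n:=\alpha_n^m\xi_n^{-u}$ have bounded house. By Corollary~\ref{cor:general}, along a subsequence we can write $\gamma_n=\sum_jb_j\theta_{j,n}$ with a fixed finite list of coefficients $b_j\in\mathcal E$, where for each $j$ the roots of unity $\theta_{j,n}$ either are constant or have orders tending to infinity. Let $K'$ be a number field containing $K$, $\mathcal E$ and the constant $\theta_{j,n}$. By Lemma~\ref{L:mean}, $\Pi_{K'}(\gamma_n)$ converges both to the coefficient of $x^u$ in $f^m$ and to the sum of the constant terms $b_j\theta_{j,n}$. So $\Delta f^m$ has integral coefficients for every $m$. By Gauss's lemma at each prime of $K$, so does $f$.
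\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:salem}]
Suppose that there are infinitely many such Salem numbers $\tau_n$, and put $\alpha_n:=\tau_n+\tau_n^{-1}>2$. Then $\alpha_n$ has degree $\tfrac12[\QQ(\tau_n):\QQ]$ and its other conjugates lie in $[-2,2]$. So $\calL(\alpha_n)\leq2T+2$, and Proposition~\ref{P:family} applies. The $\alpha_n$ are distinct and have bounded house, so their degrees tend to infinity. Hence the proportion of their conjugates outside $[-2,2]$ tends to $0$. By (b) and continuity, $f(\TT^d)\subseteq[-2,2]$. This contradicts $f(\xi_n)>2$.
\end{proof}

\section{Families of small trace}\label{sec:small}

\subsection{Initial setup}\label{subsec:setup}

Let $\alpha_n\in k^{\cyc}$ be pairwise distinct totally positive algebraic integers with $\tr(\alpha_n)\leq\rho<3$. Pass to a subsequence and take $K$, $f=\sum_uc_ux^u$ and $\xi_n$ as in Proposition~\ref{P:family}. By equidistribution, for every embedding $\sigma$ of $K$ the Laurent polynomial $\sigma f$ is real and nonnegative on $\TT^d$. In particular, $\sigma c_{-u}=\overline{\sigma c_u}$ for all $u$. Equidistribution also gives
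\begin{equation}\label{eq:limit}
\tr(c_0)=\lim_n\tr(\alpha_n)\leq\rho.
\end{equation}

Order $\ZZ^d$ lexicographically, and from now on let $u$ denote the largest exponent occurring in $f$. Then $u>0$, and the smallest exponent is $-u$. Put
\[
\beta:=c_u,\qquad\gamma:=c_uc_{-u},
\]
so that $\sigma\gamma=|\sigma\beta|^2>0$ for every $\sigma$.

\begin{lemma}\label{L:extreme}
We have $c_0=1+\gamma$, and if $\rho<\tfrac52$ then $\gamma=1$. Moreover, for $0<v<u$, every embedding $\sigma$ and every $w\in\TT$,
\begin{equation}\label{eq:inner}
|\sigma c_v+\sigma c_{v-u}\,w^{-1}|\leq|1+\sigma\beta\,w|^2.
\end{equation}
\end{lemma}
\begin{proof}
We use the averaging argument behind Fej\'er's inequality for the leading coefficient of a nonnegative trigonometric polynomial. Choose $x\in\TT^d$ with $x^u=w$, and let $Y:=\{y\in\TT^d\colon y^u=1\}$. Averaging $\sigma f(xy)$ over $y\in Y$ retains only the exponents in $\ZZ u$, and so
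\begin{equation}\label{eq:average}
\int_Y\sigma f(xy)\,dy=\sigma c_0+\sigma\beta\,w+\overline{\sigma\beta}\,w^{-1}.
\end{equation}
This is nonnegative for all $w$, so $\sigma c_0\geq2|\sigma\beta|$. Every conjugate of the polynomial $X^2-c_0X+\gamma$ therefore has two positive real roots, counted with multiplicity. Its own roots $\gamma_1,\gamma_2$ are thus totally positive algebraic integers, and
\[
\tr(\gamma_1)+\tr(\gamma_2)=\tr(c_0)\leq\rho<3.
\]
By Theorem~\ref{T:siegel}, one root is $1$. The other is then $\gamma$, and $c_0=1+\gamma$. If $\rho<\tfrac52$, the same theorem gives $\gamma=1$.

The right side of \eqref{eq:average} now equals $|1+\sigma\beta\,w|^2$. Since $\sigma f\geq0$, it is an upper bound for the modulus of $\int_Y\sigma f(xy)y^{-v}\,dy$. The only exponents of $f$ that can lie in $v+\ZZ u$ are $v$ and $v-u$, so this bound is \eqref{eq:inner}.
\end{proof}

\subsection{The inner terms}

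\begin{lemma}\label{L:inner}
If $\gamma=1$ or $k=\QQ$, then $f=(1+\beta x^u)(1+\overline\beta x^{-u})$. In the first case $\beta$ is a root of unity. In the second, $\beta$ is a root of unity times $1+\zeta$, where $\zeta$ has order $N\geq3$ and $\mu(N)=-1$.
\end{lemma}
\begin{proof}
Every exponent of $f$ other than $0,\pm u$ equals $v$ or $v-u$ for some $v$ with $0<v<u$. To obtain the factorization, we must therefore show that $c_v=c_{v-u}=0$ for each such $v$.

\smallskip\noindent\emph{Case: $\gamma=1$.}
By Kronecker's theorem, $\beta$ is a root of unity. Since $1+\zeta_3$ is also a root of unity, the last assertion of the lemma holds with $N=3$. The right side of \eqref{eq:inner} vanishes to second order at a point of $\TT$. Hence so does the linear function $\sigma c_v\,w+\sigma c_{v-u}$, which must then be zero.

\smallskip\noindent\emph{Case: $\gamma\neq1$ and $k=\QQ$.}
Here $\beta$ is a cyclotomic integer with $\calM(\beta)=\tr(c_0)-1<2$, and it is neither zero nor a root of unity. By Theorem~\ref{T:cassels}, it is a root of unity times $1+\zeta$, where $\zeta$ has some order $N\neq2,3$. By \eqref{eq:cosine}, $\mu(N)=-1$. We claim that
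\[
\gamma-1=\zeta^{-1}\,\frac{1-\zeta^3}{1-\zeta}
\]
is a unit. If $3\nmid N$, it is a cyclotomic unit. If $3\mid N$, then $N$ has at least three prime factors. So neither $\zeta$ nor $\zeta^3$ has prime power order, and both $1-\zeta$ and $1-\zeta^3$ are units.

Fix $\sigma$, and put $s:=|\sigma\beta|$, $a:=\sigma c_v$ and $a':=\sigma c_{v-u}$. Note that $s\neq0,1$. Define $\theta$ by $\cos\theta=2s/(1+s^2)$, and define $w_\pm\in\TT$ by $\sigma\beta\,w_\pm=-se^{\pm i\theta}$. Then
\[
|1+\sigma\beta\,w_\pm|^2=\frac{(1-s^2)^2}{1+s^2},\qquad1-\cos\theta=\frac{(1-s)^2}{1+s^2}.
\]
The mean of $w_+^{-1}$ and $w_-^{-1}$ has modulus $\cos\theta$. So the mean of the two numbers $|a+a'w_\pm^{-1}|^2$ is at least
\[
|a|^2+|a'|^2-2|aa'|\cos\theta\geq2|aa'|(1-\cos\theta).
\]
Comparing with the square of \eqref{eq:inner}, we obtain
\[
|aa'|\leq(1-s^2)^2\,\frac{(1+s)^2}{2(1+s^2)}<(1-s^2)^2=|\sigma(\gamma-1)|^2.
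\]
Take the product over all $\sigma$. The norm of the algebraic integer $c_vc_{v-u}$ has absolute value less than $1$, so one of $c_v,c_{v-u}$ is zero. Call the other one $c$. Choosing $w$ to minimize the right side of \eqref{eq:inner} gives
\[
|\sigma c|\leq(1-s)^2<|1-s^2|=|\sigma(\gamma-1)|
\]
for every $\sigma$. Taking norms again, we find that $c=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that infinitely many of the numbers $\alpha$ in question are not of the stated form, and apply \S\ref{subsec:setup} to a sequence of them. By Lemmas~\ref{L:extreme} and~\ref{L:inner}, along a subsequence we have $\alpha_n=|1+\beta\xi_n^u|^2$ with $\beta$ a root of unity. This equals $2+\zeta+\zeta^{-1}$ for $\zeta=\beta\xi_n^u$, a contradiction. The last assertion follows from \eqref{eq:cosine}, since $\varphi(N)\to\infty$.
\end{proof}

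\begin{proof}[Proof of Theorem~\ref{T:three}]
Take any sequence of distinct totally positive cyclotomic integers $\alpha_n$ with $\tr(\alpha_n)\leq\rho<3$. By Lemma~\ref{L:inner}, along a subsequence we have $\alpha_n=|1+\beta\xi_n^u|^2$, where $\beta$ is a sum of two roots of unity. So no such sequence consists entirely of exceptions, which proves the first assertion. With $N$ as in Lemma~\ref{L:inner}, equations \eqref{eq:limit} and \eqref{eq:cosine} show that along this subsequence
\[
\tr(\alpha_n)\to1+\tr(\gamma)=3-\frac2{\varphi(N)}.
\]
Hence every limit point below $3$ appears in the stated list.

Conversely, let $N\geq3$ satisfy $\mu(N)=-1$. For each prime $p>N$, the cyclotomic integer $|1+(1+\zeta_N)\zeta_p|^2$ is totally positive, and its absolute trace is
\[
3-\frac2{\varphi(N)}-\frac2{p-1}\Big(1-\frac1{\varphi(N)}\Big).
\]
As $p\to\infty$, these values increase strictly to $3-2/\varphi(N)$.
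\end{proof}

\end{document}
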